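\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Gnp}{G_{n,p}}

\title{Clique factors in randomly perturbed graphs: cliques of unbounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Add the edges of the binomial random graph $\Gnp$ to an $n$-vertex graph $G$ of given minimum degree. How large must $p$ be for the result to contain a $K_r$-factor with high probability? For constant $r$ the answer is known from work of Balogh, Treglown and Wagner, of Han, Morris and Treglown, and of Antoniuk, Kam\v{c}ev, Reiher and Tukara.

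We treat all clique sizes $r\le n/\log^4 n$ at once. For every positive integer $s$, we show that $\delta(G)\ge (1-(1-\eps)s/r)n$ and $p\ge (Cr/n)^{2/s}$ suffice, where $C$ depends only on $\eps$. This gives the threshold up to a constant factor for bounded $s$, away from the transition points, and a sharp threshold for $s\to\infty$. In complementary form, the result is a Hajnal--Szemer\'edi theorem for random subgraphs of an arbitrary graph. It extends the upper bounds of Bollob\'as and \L uczak on the chromatic number from complete host graphs to all host graphs of at least polylogarithmic expected maximum degree.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in extremal and probabilistic combinatorics is to decide when the vertices of a graph can be split into cliques of a given size $r$. Such a partition is called a \emph{$K_r$-factor}. Throughout the paper the number of vertices is $n=rk$, so $k$ is the number of cliques in the factor. Hajnal and Szemer\'edi~\cite{HS} proved that minimum degree $(1-1/r)n$ forces a $K_r$-factor. Johansson, Kahn and Vu~\cite{JKV} proved that, for fixed $r$, the threshold for a $K_r$-factor in $\Gnp$ is $n^{-2/r}(\log n)^{2/(r(r-1))}$.

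The \emph{randomly perturbed graph} $G^p=G\cup\Gnp$ of Bohman, Frieze and Martin~\cite{BFM} combines the two kinds of hypothesis. One prescribes the minimum degree of $G$ and asks for the least $p$ such that, for every choice of $G$, the graph $G^p$ has a $K_r$-factor with high probability (w.h.p.). For fixed $r$ this trade-off is understood.

\begin{thm}[Balogh, Treglown and Wagner~\cite{BTW}; Han, Morris and Treglown~\cite{HMT}]\label{t:hmt}
Fix integers $2\le s\le r$ and a real $\alpha$ with $1-\frac sr<\alpha<1-\frac{s-1}r$. There is $C$ such that, if $\delta(G)\ge\alpha n$ and $p\ge Cn^{-2/s}$, then w.h.p.\ $G^p$ has a $K_r$-factor.
\end{thm}

At the \emph{transition points} $\alpha=1-s/r$, $1<s<r$, the threshold is $(\log n)/n$ for $s=2$ and $n^{-2s/(s^2+s-2)}$ for $s\ge3$. This is due to B\"ottcher, Parczyk, Sgueglia and Skokan~\cite{BPSS} for triangles, to Antoniuk, Kam\v{c}ev and Reiher~\cite{AKR} for $s\ge r/2$, and to Antoniuk, Kam\v{c}ev, Reiher and Tukara~\cite{AKRT} in general.

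All of these results keep $r$ fixed. The Hajnal--Szemer\'edi theorem has no such restriction, and this is what makes it a theorem about colouring arbitrary graphs. Two new difficulties appear when $r$ grows. If $\delta(G)=n-O(k)$, then the complement of $G$ is sparse, and the regularity method used in the papers above gives no information. If instead $\alpha$ stays fixed, then $p$ may be a constant. Already for empty $G$ one then meets the problem of the chromatic number of a random graph, which was solved by Bollob\'as~\cite{Bol} and \L uczak~\cite{Luc}, and studied for equitable colourings by Krivelevich and Patk\'os~\cite{KP}. We know of no earlier threshold result for unbounded $r$ under a non-trivial degree condition.

Our main result covers both regimes with one statement.

\begin{thm}\label{t:main}
For every $\eps>0$ there is $C>0$ with the following property. Let $r=r(n)$ and $s=s(n)$ be positive integers, and let $n=rk$ with $k\ge\log^4n$. If $G$ is an $n$-vertex graph and
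\[
\delta(G)\ge\Big(1-(1-\eps)\frac sr\Big)n,\qquad p\ge\Big(\frac Ck\Big)^{2/s},
\]
then w.h.p.\ $G^p$ has a $K_r$-factor.
\end{thm}

The point is that $C$ depends on neither $r$ nor $s$. A logarithmic lower bound on $k$ is necessary. Indeed, let the complement of $G$ consist of disjoint copies of $K_{k+1}$, let $p=C/k$, and let $1\ll k\ll\log n$. Then w.h.p.\ one of these copies receives no random edge, and there is no $K_r$-factor.

The extremal construction for fixed $r$ from~\cite{HMT} remains extremal in the whole range.

\begin{thm}\label{t:lower}
For every $\eps\in(0,1)$ there is $c>0$ with the following property. Let $2\le s\le r$, let $n=rk$, and let $p\le(c/k)^{2/s}$. There is a graph $G$ with $\delta(G)=n-\lceil(s-1+\eps)k\rceil$ such that $G^p$ has a $K_r$-factor with probability at most $2^{-\eps k/2}$.
\end{thm}

Together, the two theorems locate the threshold.

\begin{cor}\label{c:threshold}
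Let $n=rk$ with $k\ge\log^4n$, let $1<x\le r$, and consider the graphs $G$ with $\delta(G)\ge(1-x/r)n$.
\begin{enumerate}
\item[(i)] If $x$ is a constant and not an integer, then the threshold for a $K_r$-factor in $G^p$ is $\Theta(k^{-2/\lceil x\rceil})$, with implied constants depending only on $x$.
\item[(ii)] If $x\to\infty$, then the threshold is sharp in the following sense. Fix $\eps>0$. For $p\ge k^{-(2-\eps)/x}$ and every $G$, w.h.p.\ there is a $K_r$-factor. For $p\le k^{-(2+\eps)/x}$ and some $G$, w.h.p.\ there is none.
\end{enumerate}
\end{cor}

For example, for constant $\alpha,p\in(0,1)$, minimum degree $\alpha n$ guarantees $K_r$-factors in $G^p$ up to
\[
r=(2+o(1))\frac{\log_{1/p}n}{1-\alpha},
\]
and no further.

In the complement, Theorem~\ref{t:main} says the following. Take any graph of maximum degree below $(1-\eps)sk$ and delete each edge with probability $(C/k)^{2/s}$. Then w.h.p.\ the remaining graph has a proper $k$-colouring with equal classes. So a constant number of random deletions per vertex almost halves the Hajnal--Szemer\'edi bound, whatever the graph. At the other end of the range we obtain the next result, in which $F_q$ retains each edge of $F$ independently with probability $q$.

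\begin{cor}\label{c:chi}
Let $F$ be an $n$-vertex graph of maximum degree $\Delta$, let $q\le0.99$, and let $q\Delta\ge\log^5n$. Then w.h.p.
\[
\chi(F_q)\le(1+o(1))\frac{\Delta\log\frac1{1-q}}{2\log(q\Delta)}.
\]
\end{cor}

For complete graphs $F$ this is the bound of Bollob\'as and \L uczak, and it holds with equality. Extensions of their theorem to block models appear in~\cite{IK,MPST}.

Let us describe the proof and the origin of its ingredients. Lov\'asz~\cite{Lov} showed that a graph of maximum degree below $sk$ has a $k$-colouring whose classes induce maximum degree below $s$. We run his local improvement as a randomised local algorithm, which gives a \emph{spread} distribution on such colourings, in the spirit of~\cite{FKNP}. We then look for a colouring in which almost all monochromatic edges have been deleted. For this we combine a second moment bound (compare~\cite{MNSZ}) with concentration, as Frieze~\cite{Fri} did for independent sets. Finner's inequality~\cite{Fin}, used as in~\cite{GLSS}, lowers the failure probability enough for a union bound over vertex sets. The resulting property is deterministic. From it we build the factor by multiplicative weights~\cite{AHK}, a vortex~\cite{BGKLMO}, and absorption~\cite{RRS} along a sparse template, an idea of Montgomery~\cite{Mon}.

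We do not reprove the case of bounded $r$, for which we quote Theorem~\ref{t:hmt}. We also leave open the transition points for unbounded $r$, that is, constant integer $x$ in Corollary~\ref{c:threshold}.

Section~\ref{s:prelim} collects our tools. Section~\ref{s:lower} proves Theorem~\ref{t:lower} and the two corollaries. Section~\ref{s:main} states three main lemmas and derives Theorem~\ref{t:main} from them. The lemmas are proved in Sections~\ref{s:defective}--\ref{s:cover}.

\section{Preliminaries}\label{s:prelim}

Logarithms are natural and $n$ is large. Parameters may depend on $n$, and by passing to subsequences we may treat different cases separately. In a hierarchy of constants, $a\gg b$ means that $b$ is small enough in terms of $a$ and all earlier constants. For a weight function $w$ we write $w(S)=\sum_{v\in S}w(v)$.

\subsection{Probabilistic bounds}

Let $X$ be hypergeometric or a sum of independent $[0,1]$-valued variables, with $\E X\le\mu$. We use Chernoff's bounds~\cite{JLR} in the form
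\[
\Pb[|X-\E X|\ge\gamma\mu]\le2e^{-\gamma^2\mu/3}\quad(0<\gamma\le1),\qquad \Pb[X\ge t]\le2^{-t}\quad(t\ge6\mu).
\]
For constant $\gamma$ and $\mu\ge\log^2n$, the first probability is $n^{-\omega(1)}$. Parts (i) and (ii) of the next lemma can be found in~\cite{BLM}, and (iii) in~\cite{Fin}.

\begin{lemma}\label{l:tools}
Let $X$ be a function of independent random variables $\omega_1,\dots,\omega_m$.
\begin{enumerate}
\item[(i)] (Bounded differences.) If changing one variable changes $X$ by at most $1$, then $\E e^{\theta(X-\E X)}\le e^{\theta^2m/8}$ for all real $\theta$, and $\Pb[X\le\E X-t]\le e^{-2t^2/m}$ for $t\ge0$.
\item[(ii)] (Efron--Stein.) If $X^{(i)}$ is the value of $X$ after resampling $\omega_i$, then $\operatorname{Var}X\le\frac12\sum_i\E(X-X^{(i)})^2$.
\item[(iii)] (Finner.) Let $g_j\ge0$ depend only on the $\omega_i$ with $i\in E_j$, and let $x_j\ge0$ satisfy $\sum_{j:\,i\in E_j}x_j\le1$ for all $i$. Then $\E\prod_jg_j^{x_j}\le\prod_j(\E g_j)^{x_j}$.
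\end{enumerate}
\end{lemma}

A graph parameter is \emph{Lipschitz} if it changes by at most $1$ when the edges at a single vertex are altered. Averaging such parameters over random subsets of density $1/T$ improves their concentration by a factor of $T$.

\begin{lemma}\label{l:average}
Let $\Gamma$ be a random graph with independent edges on an $m$-set $W$. For each $B\subseteq W$ let $\lambda_B$ be a Lipschitz function of $\Gamma[B]$. Let $\pi(B)$ be the probability of obtaining $B$ when each vertex is chosen independently with probability $1/T$, and put $f=T\sum_B\pi(B)\lambda_B$. Then $\Pb[f\ge\E f+t]\le e^{-2Tt^2/m}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Put $g_B=e^{\theta(\lambda_B-\E\lambda_B)}$ and $x_B=T^2\pi(B)$. Vertex exposure and Lemma~\ref{l:tools}(i) give $\E g_B\le e^{\theta^2|B|/8}$. For each pair of vertices, the $x_B$ over the sets $B$ containing it sum to $1$. Hence Lemma~\ref{l:tools}(iii) gives
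\[
\E e^{\theta T(f-\E f)}=\E\prod_Bg_B^{x_B}\le e^{\theta^2Tm/8}.
\]
Now apply Markov's inequality with $\theta=4t/m$.
\end{proof}

\subsection{Equitable colourings and expanders}

\begin{thm}[Hajnal and Szemer\'edi~\cite{HS}]\label{t:hs}
A graph of maximum degree less than $t$ has a proper $t$-colouring whose class sizes differ by at most one.
\end{thm}

\begin{lemma}[Bollob\'as~\cite{BolIso}]\label{l:expander}
For every large $t$ there is an $8$-regular graph on $[t]$ in which at least $\min\{|S|,t-|S|\}$ edges leave each set $S\subseteq[t]$.
\end{lemma}

\section{The lower bound and the corollaries}\label{s:lower}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $G$ contain all pairs except those inside a set $A$ of size $\lceil(s-1+\eps)k\rceil\le sk$. In a $K_r$-factor of $G^p$, the cliques with at least $s$ vertices in $A$ cover at least $\eps k$ vertices of $A$. A clique on $j\ge s$ vertices contains at least $j/(2s)$ disjoint copies of $K_s$. So $\Gnp[A]$ must contain $y=\lceil\eps k/(2s)\rceil$ disjoint copies of $K_s$. The expected number of copies of $K_s$ in $\Gnp[A]$ is
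\[
\mu\le(ek)^s(c/k)^{s-1}=ek(ec)^{s-1}.
\]
If $c$ is small, then $e\mu/y\le2^{-s}$ for all $s\ge2$. The probability of $y$ disjoint copies is therefore at most $\mu^y/y!\le2^{-sy}\le2^{-\eps k/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:threshold}]
For (i), apply both theorems with $s=\lceil x\rceil$ and a small $\eps=\eps(x)$. For (ii), assume $\eps<1$. Apply Theorem~\ref{t:main} with $\eps/4$ and $s=\lceil x/(1-\eps/4)\rceil$, and Theorem~\ref{t:lower} with $1/2$ in place of $\eps$ and $s=\lfloor x\rfloor$. The constants $C$ and $c$ are $k^{o(1)}$, so they do not affect the exponents.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:chi}]
Fix $\eps>0$. Put $\lambda=\log\frac1{1-q}\in[q,5q]$ and $k=\lceil(1+\eps)\lambda\Delta/(2\log(q\Delta))\rceil$. Then $\log^4(2n)\le k\le n$ and $\log k\sim\log(q\Delta)$. Add fewer than $k$ isolated vertices to $F$ so that its order is divisible by $k$. For $x=(\Delta+1)/k$ we have $x\to\infty$ and $1-q=k^{-(2+o(1))/((1+\eps)x)}$. Corollary~\ref{c:threshold}(ii), applied to the complement of $F$ with $p=1-q$, gives $\chi(F_q)\le k$ w.h.p.
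\end{proof}

\section{Proof of the main result -- the upper bound}\label{s:main}

Let $F$ be the complement of $G$, with vertex set $V$. Let $\Gamma$ arise from $F$ by deleting the edges of $\Gnp$. A set is \emph{stable} if it spans no edge of $\Gamma$, so we seek a partition of $V$ into stable $r$-sets. Unless stated otherwise, \emph{neighbours} and $N(\cdot)$ refer to the deterministic graph $F$. Fix constants
\[
1/100\ge\eps\gg\gamma\gg1/s_0\gg1/r_0\gg1/K_0,\qquad\text{with $J=1/\gamma$ an integer.}
\]

\subsection{A reduction}

It is enough to prove the following.

\begin{prop}\label{p:main}
Let $n=rk$ with $k\ge\log^4n$. Suppose that
\[
s\le\min\{2r,2\log^2k\},\qquad\Delta(F)\le(1-10\eps)sk,\qquad p^{s/2}\ge K/k,
\]
where either
\begin{enumerate}
\item[(I)] $s\le s_0$, $r\ge r_0$ and $K=K_0$, or
\item[(II)] $s>s_0$ and $K=k^{\eps}$.
\end{enumerate}
Then w.h.p.\ $V$ can be partitioned into stable $r$-sets.
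\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We prove the theorem with $40\eps$ in place of $\eps$, so $\Delta(F)\le(1-40\eps)sk$. Decreasing $s$ preserves the inequality $p^{s/2}\ge C/k$. As $\Delta(F)<rk$, we may therefore assume $s\le2r$.

If $s>s_0$, replace $s$ by $\lceil(1-20\eps)s\rceil$. Afterwards $\Delta(F)\le(1-20\eps)sk$ and $p^{s/2}\ge k^{-1+10\eps}$. Suppose that the new $s$ exceeds $\log^2k$. Put $s'=\lceil\log^2k\rceil$ and $q'=(2-20\eps)(\log k)/s'=o(1)$. Then $1-p\le\log(1/p)\le q's'/s$. Thus $\Gamma$ can be coupled to lie inside the graph obtained in two steps: retain each edge of $F$ with probability $s'/s$ to get $F'$, and then delete each edge of $F'$ with probability $p'=1-q'$. By Chernoff's bound, w.h.p.\ $\Delta(F')\le(1-10\eps)s'k$. Moreover $(p')^{s'/2}\ge k^{-1+\eps}$. So we may replace $(F,s,p)$ by $(F',s',p')$.

If $C\ge K_0$, then Proposition~\ref{p:main} now applies unless $s\le s_0$ and $r<r_0$. For these finitely many pairs we use Theorem~\ref{t:hs} when $s=1$, Theorem~\ref{t:hmt} with $\alpha=1-(s-\eps)/r$ when $2\le s\le r$, and the Johansson--Kahn--Vu theorem when $s>r$. A large enough $C$ serves all of them.
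\end{proof}

\subsection{The main lemmas}

From now on we assume the hypotheses of Proposition~\ref{p:main}. Put
\[
M=\max\{s,s_0\}^2,\qquad\xi=M^{-J-1},\qquad\eta=\gamma\xi/20,\qquad\tau=K^{-1/100}.
\]
In case (I) these are constants, and $\tau$ is chosen last. In case (II), $1/\eta$ is polylogarithmic in $k$, while $\tau=k^{-\eps/100}$. So in both cases
\begin{equation}\label{e:tau}
k^{-1/100}\le\tau\le\eta^{100},\qquad\eta\le\frac\gamma{2s},\qquad p^{-s/2}\le\tau^{100}k.
\end{equation}
We use these inequalities, and $\log n\le k^{1/4}$, without further comment.

A set is \emph{thin} if every vertex of $V$ has at most $k^{1/3}$ neighbours in it. A set $U$ is \emph{$j$-good} if $|U|\ge2\tau n$ and every vertex of $V$ has at most $(1-j\eps)s|U|/r$ neighbours in $U$. Thus $V$ is $10$-good. Deleting at most $\eps|U|$ vertices from a $j$-good set $U$ leaves a $(j-1)$-good set, as long as $2\tau n$ vertices remain.

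The first lemma is the core of the proof.

\begin{lemma}\label{l:robust}
W.h.p.\ the following hold for every $5$-good set $U$ and every $W\subseteq U$.
\begin{enumerate}
\item[(a)] There are at most $|U|/r$ disjoint thin stable subsets of $W$ that cover all but at most $\xi|W|$ of its vertices.
\item[(b)] If $|W|\ge(1-2\gamma)|U|$, then these sets can be chosen with sizes between $r$ and $(1+6\gamma)r$.
\end{enumerate}
\end{lemma}

The uncovered vertices in Lemma~\ref{l:robust} may fill whole neighbourhoods. The second lemma removes this defect.

\begin{lemma}\label{l:cover}
Assume the conclusion of Lemma~\ref{l:robust}. Every $9$-good set $U$ with $|U|\ge n/2$ has a subset $L$ with $|L|\le\tau^{1/2}n$ and $\Delta(F[L])\le\tau^{1/2}sk$ such that $U\setminus L$ can be partitioned into stable $r$-sets.
\end{lemma}

The third lemma extends small prescribed sets. Put $b=\max\{1,\lfloor\gamma r/s\rfloor\}$, and note that $\gamma r/(2s)\le b\le r/34$.

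\begin{lemma}\label{l:extend}
Let $R$ be a fixed $9$-good set with $|R|\ge\tau^{1/4}n$. W.h.p., for all $X,Y\subseteq V$ with $|X|\le34b$ and $|Y|\le\tau^{1/50}|R|$, there is a stable $r$-set in $R\setminus(X\cup Y)$ that sends no edge of $\Gamma$ to $X$.
\end{lemma}

\subsection{Proof of Proposition~\ref{p:main}}

Put $t=\lceil\tau^{1/10}k\rceil$ and $k_1=\lceil\tau^{1/4}k\rceil$. Before exposing $\Gnp$, fix a $9$-good set $R$ of size $tb\ge\tau^{1/8}n$. A random set of this size is w.h.p.\ suitable. Split $R$ into sets $R_1,\dots,R_t$ of size $b$ that span no edge of $F$. This is trivial if $b=1$. Otherwise $\Delta(F[R])\le stb/r<t$, and Theorem~\ref{t:hs} applies. Since
\begin{equation}\label{e:surplus}
k_1r\le\tau^{1/50}|R|,
\end{equation}
we can choose $a_1,\dots,a_t\in\{0,\dots,b\}$ with sum $k_1r$. Now expose $\Gnp$. Assume the conclusion of Lemma~\ref{l:robust}, and that of Lemma~\ref{l:extend} for both $R$ and $V$.

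\subsubsection*{Building the absorbers}
Take a graph on $[t]$ as in Lemma~\ref{l:expander}, and call it the \emph{template}. Start with $X_i=R_i$ for all $i$. For each edge $ij$ of the template in turn, choose a stable set $X_{ij}$ of $2b$ unused vertices outside $R$ that sends no edge of $\Gamma$ to the current $X_i\cup X_j$, and add it to both $X_i$ and $X_j$. In the end each $X_i$ is stable and has size $17b$. Next, for each $i$ choose a set $Q_i$ of $r+a_i-9b$ unused vertices outside $R$ such that $A_i=X_i\cup Q_i$ is stable.

The union $Z$ of the sets $A_i$ has size $(t+k_1)r\le\tau^{1/50}n$. So all these choices are possible by Lemma~\ref{l:extend}, applied to $V$.

\subsubsection*{Covering the other vertices}
The set $V\setminus Z$ is $9$-good. By Lemma~\ref{l:cover}, we can partition it into stable $r$-sets and a leftover $L$. Note that $r$ divides $|L|$ and that $\Delta(F[L])<k_1$. By Theorem~\ref{t:hs}, we can split $L$ into $k_1+|L|/r$ stable sets, possibly empty, each of size at most $\lceil\tau^{1/4}r\rceil\le b$.

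Extend these sets one at a time to disjoint stable $r$-sets, using vertices of $R$. This takes exactly $k_1r$ vertices of $R$ in total, so it is possible by~\eqref{e:surplus} and Lemma~\ref{l:extend}. Let $a_i'\in\{0,\dots,b\}$ be the number of vertices taken from $R_i$. Then $\sum_i a_i'=\sum_i a_i$.

\subsubsection*{Balancing the classes}
Distribute the rest of $Z$ into $t$ classes. Class $i$ receives $Q_i$, the unused part of $R_i$, and half of each of its eight sets $X_{ij}$. It then has $r+a_i-a_i'$ vertices. For every $S\subseteq[t]$ we have
\[
\sum_{i\in S}(a_i-a_i')\le b\min\{|S|,t-|S|\},
\]
which is at most $b$ times the number of template edges leaving $S$. By the max-flow min-cut theorem, the template carries an integral flow with net outflow $a_i-a_i'$ at each $i$ and value at most $b$ on each edge. Whenever $y$ units flow from $i$ to $j$, move $y$ vertices of $X_{ij}$ from class $i$ to class $j$. Afterwards class $i$ has exactly $r$ vertices. It is stable because it lies in $A_i$.\qed

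\section{Spread colourings with sparse classes}\label{s:defective}

Given a colouring of a graph, call a vertex \emph{overloaded} if at least $s$ of its neighbours share its colour. In this section we construct a random colouring with few overloaded vertices and nearly equal classes. In \emph{random $D$-lists} from $[\ell]$, each vertex receives $D$ colours, all drawn uniformly and independently from $[\ell]$. Exposing the lists outwards from a root in each component shows that, for a fixed forest with $j$ edges,
\begin{equation}\label{e:forest}
\Pb[\text{the lists intersect along every edge of the forest}]\le(D^2/\ell)^j.
\end{equation}

\begin{lemma}\label{l:defective}
There is an integer $D\le1/\tau$ with the following property. Let $H$ be an $m$-vertex graph with $\Delta(H)\le(1-\eps)s\ell$. Then there is a random colouring $\sigma$ of $H$ from random $D$-lists from $[\ell]$ such that
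\begin{enumerate}
\item[(i)] the expected number of overloaded vertices is at most $\eta m$;
\item[(ii)] if $m/\ell\ge r/3$, then the expected number of vertices in classes whose size is not $(1\pm\gamma/2)m/\ell$ is at most $\eta m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (II) take $D=1$, so that $\sigma$ is uniformly random. Condition on the colour of a vertex $v$. By Chernoff's bound, $v$ is overloaded with probability at most $2e^{-\eps^2s/3}$. If $m/\ell\ge r/3\ge s/6$, then its class has the wrong size with probability at most $2e^{-\gamma^2s/400}$. Both bounds are below $\eta=\gamma s^{-2J-2}/20$, because $s>s_0$.

In case (I) put $\rho=\eps\eta/(2s_0)$ and $D=\lceil s_0/(\rho\eps\eta)\rceil+1$. These constants are fixed before $r_0$ and $K_0$, so $D\le1/\tau$. Let the list of $v$ be $c_0(v),\dots,c_{D-1}(v)$, and start from $\sigma_0=c_0$. In round $t=1,\dots,D-1$, every vertex wakes up independently with probability $\rho$. An awake vertex $v$ that is overloaded in $\sigma_{t-1}$ switches to $c_t(v)$, provided that fewer than $s$ of its neighbours in $H$ have this colour in $\sigma_{t-1}$. Call the resulting colouring $\sigma_t$.

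\subsubsection*{Overloaded vertices}
Let $e_t$ and $o_t$ be the expected numbers of monochromatic edges and of overloaded vertices in $\sigma_t$. For each vertex, at least $\eps\ell$ colours appear on fewer than $s$ of its neighbours. So an overloaded vertex switches with probability at least $\rho\eps$. Performed on its own, each switch lowers the number of monochromatic edges by at least one.

The true change in a round differs from the sum of these individual changes only on edges $uv$ whose ends both switch. On such an edge the excess is at most $\mathbf 1[c_t(u)=c_t(v)]+\mathbf 1[\sigma_{t-1}(u)=\sigma_{t-1}(v)]$. Hence
\[
e_t\le e_{t-1}-\rho\eps\,o_{t-1}+\rho^2\big(e(H)/\ell+e_{t-1}\big).
\]
We have $e_0=e(H)/\ell\le s_0m/2$. So as long as $o_{t-1}>\eta m$, induction gives $e_t<e_{t-1}-\rho\eps\eta m/2$. This cannot happen in all $D-1$ rounds. Fix a $t$ with $o_t\le\eta m$ and let $\sigma=\sigma_t$. This proves (i).

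\subsubsection*{Class sizes}
Let $H^*$ consist of the edges of $H$ along which the lists intersect, and let $n_v$ be the number of vertices within distance $D$ of $v$ in $H^*$. Any two of these vertices lie in a subtree of $H^*$ that contains $v$ and has at most $2D$ edges. The graph $H$ has at most $j!(s_0\ell)^j$ subtrees with $j$ edges containing $v$. By~\eqref{e:forest},
\[
\E n_v^2\le(2D+1)^2\sum_{j=0}^{2D}j!\,(s_0D^2)^j=:C_1.
\]

Resample the list and the waking decisions of $v$, and let $n_v'$ be the new value of $n_v$. A vertex reacts only to neighbours whose current colour lies in its own list. So in each round a difference between the two runs spreads along at most one edge of the old or the new $H^*$. These two graphs agree away from $v$. Hence at most $n_v+n_v'$ vertices change their final colour, and the absolute changes of the class sizes sum to at most $2(n_v+n_v')$. Summing Lemma~\ref{l:tools}(ii) over all colours gives
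\[
\sum_{c\in[\ell]}\operatorname{Var}|\sigma^{-1}(c)|\le8C_1m.
\]
By symmetry every class has expected size $\mu=m/\ell$. If $|x-\mu|>\gamma\mu/2$, then $x\le6(x-\mu)^2/(\gamma^2\mu)$. So the expectation in (ii) is at most $48C_1m/(\gamma^2\mu)$. This is at most $\eta m$, since $\mu\ge r_0/3$.
\end{proof}

\section{Almost colouring every vertex set}\label{s:robust}

We first treat a single set $W$, with a very small failure probability. We then deduce Lemmas~\ref{l:robust} and~\ref{l:extend}.

\subsection{A single set}

\begin{lemma}\label{l:single}
Let $W\subseteq V$ have size $m\ge\tau^3k$. Let $\ell$ be an integer with $\tau k\le\ell\le k$ and $\Delta(F[W])\le(1-2\eps)s\ell$. With probability at least $1-e^{-m/\tau}$, there are at most $\ell$ disjoint thin stable subsets of $W$ that cover all but at most $\xi m$ of its vertices and, if $m\ge\ell r/2$, have sizes between $(1-2\gamma)m/\ell$ and $(1+\gamma)m/\ell$.
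\end{lemma}

\begin{proof}
Put $T=\lceil\tau^{-2}\rceil$ and $\ell'=\lfloor\ell/T\rfloor\ge\tau^4k$. Call a set \emph{admissible} if it is thin and, in case $m\ge\ell r/2$, has size $(1\pm\gamma)m/\ell$. For $B\subseteq W$, consider all ways of choosing at most $\ell'$ disjoint admissible sets $P_i\subseteq B$ and stable sets $I_i\subseteq P_i$. Let $\lambda_B$ be the least possible value of $|B\setminus\bigcup_iI_i|$. Admissibility does not depend on $\Gamma$, so $\lambda_B$ is a Lipschitz function of $\Gamma[B]$.

Call $B$ \emph{typical} if $|B|=(1\pm\gamma/10)m/T$ and $\Delta(F[B])\le(1-\eps)s\ell'$. A typical set has size at least $\tau^6k$. By Chernoff's bound, a random subset of $W$ of density $1/T$ is typical with probability $1-n^{-\omega(1)}$. We claim that
\begin{equation}\label{e:block}
\E\lambda_B\le7\eta|B|\qquad\text{for every typical }B.
\end{equation}

\subsubsection*{A random colouring of $B$}
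Let $\sigma$ be the colouring of $F[B]$ with $\ell'$ colours from Lemma~\ref{l:defective}, chosen independently of $\Gnp$. For $v\in V$ and a colour $c$, the expected number of neighbours of $v$ in $B$ with $c$ in their list is at most $skD/\ell'\le\tau^{-6}\le k^{0.06}$. By Chernoff's bound, w.h.p.\ all classes of $\sigma$ are thin. If $m\ge\ell r/2$, then $|B|/\ell'=(1\pm\gamma/5)m/\ell\ge r/3$. In that case Lemma~\ref{l:defective}(ii) applies, and the class sizes that it allows are admissible.

Let $Q(\sigma)$ be the set of vertices that lie in an admissible class and are not overloaded. Call $\sigma$ \emph{successful} if $|B\setminus Q(\sigma)|\le6\eta|B|$. By Markov's inequality, this has probability at least $1/2$. Let $E(\sigma)$ be the set of monochromatic edges of $F$ inside $Q(\sigma)$. It forms a graph of maximum degree at most $s-1$. If $\sigma$ is successful and $E(\sigma)\subseteq\Gnp$, then $\lambda_B\le6\eta|B|$.

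\subsubsection*{The second moment}
Consider the following function of $\Gnp$:
\[
Z=\E_\sigma\Big[\mathbf 1[\sigma\text{ is successful}]\;\mathbf 1[E(\sigma)\subseteq\Gnp]\;p^{-|E(\sigma)|}\Big].
\]
Then $\E Z\ge1/2$ and $\E Z^2\le\E_{\sigma,\sigma'}\,p^{-|E(\sigma)\cap E(\sigma')|}$, where $\sigma'$ is an independent copy of $\sigma$.

A component of $E(\sigma)\cap E(\sigma')$ with $j$ vertices has at most
\[
\min\Big\{\binom j2,\frac{(s-1)j}2\Big\}\le\frac s2(j-1)
\]
edges. So a spanning forest $S$ of this graph satisfies $|E(\sigma)\cap E(\sigma')|\le s|S|/2$. Fix $\sigma$ and sum over all forests $S\subseteq E(\sigma)$. By~\eqref{e:forest} and~\eqref{e:tau},
\[
\E_{\sigma'}\,p^{-|E(\sigma)\cap E(\sigma')|}\le\sum_S\Big(\frac{D^2p^{-s/2}}{\ell'}\Big)^{|S|}\le(1+\tau^{94})^{s|B|/2}\le e^{\tau^{90}|B|}.
\]
It follows that
\[
\Pb[\lambda_B\le6\eta|B|]\ge\Pb[Z>0]\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac14e^{-\tau^{90}|B|}.
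\]
If~\eqref{e:block} failed, then Lemma~\ref{l:tools}(i) would bound this probability by $e^{-2\eta^2|B|}$. That is smaller, as $\eta^2\ge\tau$ and $|B|\ge\tau^6k$. This proves~\eqref{e:block}.

\subsubsection*{Combining the blocks}
Define $f$ as in Lemma~\ref{l:average}. By~\eqref{e:block}, $\E f\le7\eta m+Tm\,n^{-\omega(1)}\le8\eta m$. Hence $f\le9\eta m$ with probability at least $1-e^{-2T\eta^2m}\ge1-e^{-m/\tau}$. Suppose that this event holds.

Assign the vertices of $W$ uniformly and independently to $T$ blocks. The expected sum of $\lambda_B$ over the blocks is exactly $f$, so for some partition the sum is at most $9\eta m$. We obtain at most $T\ell'\le\ell$ disjoint admissible sets $P_i$, with stable subsets $I_i$ that miss at most $9\eta m$ vertices of $W$. Discard every $I_i$ with $|I_i|<(1-\gamma)|P_i|$. This loses at most $9\eta m/\gamma$ further vertices. Since $9\eta(1+1/\gamma)\le\xi$, the remaining sets are as required.
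\end{proof}

\subsection{The union bound}

There are too many small subsets of $V$ for a direct union bound. However, only those covered by a few neighbourhoods need the random edges.

\begin{proof}[Proof of Lemma~\ref{l:robust}]
Call $W$ \emph{compact} if $W\subseteq\bigcup_{v\in S}N(v)$ for some $S\subseteq V$ with $|S|\le|W|/(\tau^3k)$. A non-empty compact set has size at least $\tau^3k$. For a compact set of size $m$ there are at most $(n+1)^{m/(\tau^3k)}\le e^m$ choices of $S$, and the neighbourhoods of $S$ cover at most $ms/\tau^3$ vertices. So there are at most $(e^2s/\tau^3)^m\le\tau^{-5m}$ compact sets of size $m$. If $m\ge\tau n$, then $\tau^{-5m}$ also bounds the number of all $m$-sets. We have
\[
k\sum_{m\ge\tau^3k}\tau^{-5m}e^{-m/\tau}=o(1).
\]
Hence w.h.p.\ the conclusion of Lemma~\ref{l:single} holds for all pairs $(W,\ell)$ that satisfy its hypotheses and in which $W$ is compact or has size at least $\tau n$. Assume this, and let $W\subseteq U$ with $U$ a $5$-good set.

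For (b), take $\ell=\lfloor(1-4\gamma)|U|/r\rfloor$. The hypotheses of Lemma~\ref{l:single} hold, and $|W|\ge\max\{\tau n,\ell r/2\}$. The sets that we obtain have sizes at least $(1-2\gamma)^2|U|/\ell\ge r$ and at most $(1+\gamma)|U|/\ell\le(1+6\gamma)r$.

For (a), start with $W'=\varnothing$. As long as some vertex of $V$ has at least $\tau^3k$ neighbours in $W\setminus W'$, move these neighbours into $W'$. The final set $W'$ is compact. So all but $\xi|W'|$ of its vertices are covered by at most $\lfloor(1-\eps)|U|/r\rfloor$ disjoint thin stable sets.

Every vertex has fewer than $\tau^3k$ neighbours in $W''=W\setminus W'$. Colour $W''$ uniformly at random with $\lfloor\eps|U|/r\rfloor\ge\tau^2k$ further colours. W.h.p.\ all classes are thin, and each vertex has a neighbour of its own colour with probability at most $\tau$. So some colouring has thin classes and at most $\xi|W''|$ such vertices. Deleting these vertices completes the proof.
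\end{proof}

\subsection{Extending small sets}

\begin{proof}[Proof of Lemma~\ref{l:extend}]
We show that w.h.p., for every $X$, there is an $8$-good set $R_X\subseteq R\setminus X$ with $|R_X|\ge\tau^{1/100}|R|/2$ that sends no edge of $\Gamma$ to $X$. This suffices. Indeed, $|Y|\le\eps|R_X|$, so $R_X\setminus Y$ is $7$-good and contains a stable $r$-set by Lemma~\ref{l:robust}(b).

If $b\le\gamma r/s$, let $R_X$ arise from $R$ by removing $X$ and all its neighbours. This removes at most $34b(1+s|R|/r)\le68\gamma|R|$ vertices.

Otherwise $b=1$ and $r<s/\gamma$, which excludes case (I). So $p^{34}\ge k^{-68/s_0}\ge\tau^{1/100}$. Let $R_X$ be the set of vertices of $R\setminus X$ that are joined to all of $X$ in $\Gnp$. It contains each vertex of $R\setminus X$ independently with probability $p^{|X|}\ge\tau^{1/100}$. Chernoff's bound and a union bound over the $n^{O(1)}$ choices of $X$ and of a vertex show that w.h.p.\ all sets $R_X$ are as required.
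\end{proof}

\section{Covering almost all vertices}\label{s:cover}

In this section we prove Lemma~\ref{l:cover}. We fix $\Gamma$ and assume the conclusion of Lemma~\ref{l:robust}.

\subsection{Heavy stable sets}

\begin{lemma}\label{l:weights}
Suppose that $r\ge M^J$. Let $U$ be $5$-good and let $w\colon U\to[0,\infty)$. Then there is a stable $r$-set $I\subseteq U$ with $w(I)\ge(1-12\gamma)w(U)r/|U|$ in which every vertex of $V$ has at most $k^{3/5}$ neighbours.
\end{lemma}

\begin{proof}
We may assume $w(U)=|U|$. For $i\ge0$, let the $i$th \emph{scale} consist of the vertices with $M^i<w(u)\le M^{i+1}$. Choose $j\in\{0,\dots,J-1\}$ such that the scales with $i\equiv j\pmod J$ have total weight at most $\gamma|U|$, and reset their weights to zero. Now every vertex is either \emph{light}, with weight at most $M^j$, or \emph{heavy}, with weight above $M^{j+1}$. The set $U^+$ of heavy vertices has size at most $\gamma|U|$. The deleted scales split it into at most $\log n$ \emph{bands}. Weights in one band differ by a factor of at most $M^J$, and weights in different bands by a factor of at least $M$.

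\subsubsection*{The heavy vertices}
Process the bands from the heaviest to the lightest. From the current band remove all neighbours of previously chosen vertices, and apply Lemma~\ref{l:robust}(a) to the remainder $W$. The uncovered weight is at most $\xi M^Jw(W)\le\gamma w(W)$. So we can choose a thin stable subset of $W$ of weight at least $(1-\gamma)w(W)r/|U|$.

Let $X^*$ be the union of the chosen sets, which is stable. Each $u\in X^*$ removes at most $s|U|/r$ vertices from later bands, each of weight at most $w(u)/M$. Therefore
\[
w(X^*)\ge(1-\gamma)w(U^+)\frac r{|U|}-\frac sM\,w(X^*).
\]
As $s/M\le\gamma$, this gives $w(X^*)\ge(1-2\gamma)w(U^+)r/|U|$. Let $X\subseteq X^*$ be minimal subject to this last inequality. Its right-hand side is at most $r$, so
\[
|X|\le r/M^{j+1}+1\le2r/M^{j+1}\le\gamma r.
\]
Consequently $X$ has at most $2s|U|/M^{j+1}\le\gamma|U|/M^j$ neighbours in $U$.

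\subsubsection*{The light vertices}
Now let $W$ be the set of light vertices with no neighbour in $X$. Then $|W|\ge(1-2\gamma)|U|$ and $w(W)\ge w(U\setminus U^+)-\gamma|U|$. Apply Lemma~\ref{l:robust}(b). The uncovered weight is at most $\xi M^j|U|\le\gamma|U|$. So there is a thin stable set $Y\subseteq W$ with
\[
r\le|Y|\le(1+6\gamma)r\qquad\text{and}\qquad w(Y)\ge\big(w(U\setminus U^+)-2\gamma|U|\big)\frac r{|U|}.
\]
The set $X\cup Y$ is stable. It has size between $r$ and $(1+7\gamma)r$, and weight at least $(1-5\gamma)r$. Let $I$ consist of its $r$ heaviest vertices. Then $w(I)\ge(1-12\gamma)r$. Finally, $I$ lies in a union of at most $1+\log n$ thin sets, which gives the bound on the number of neighbours.
\end{proof}

\subsection{An evenly distributed leftover}

Put $\beta=\eps^3$.

\begin{lemma}\label{l:nibble}
Let $U$ be $7$-good with $|U|\ge\tau^{2/3}n$. Then $U$ can be partitioned into stable $r$-sets and a set $L$ such that $|L|\le\beta|U|$ and every vertex of $V$ has at most $\beta s|U|/r$ neighbours in $L$.
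\end{lemma}

\begin{proof}
Suppose first that $r<M^J$. Apply Lemma~\ref{l:robust}(b) with $W=U$. It leaves at most $\xi|U|\le\gamma s|U|/r$ vertices uncovered. Shrink each of the stable sets independently to a uniformly random subset of size $r$. This drops at most $6\gamma|U|$ vertices. The number of dropped neighbours of a given vertex is a sum of independent variables with values in $[0,k^{1/3}]$, and its mean is at most $6\gamma s|U|/r$. Since $|U|/r\ge k^{0.99}$, Chernoff's bound shows that w.h.p.\ all these numbers are at most $7\gamma s|U|/r$. As $8\gamma\le\beta$, we are done.

Now suppose that $r\ge M^J$. Starting from $U_0=U$, we remove one stable $r$-set at a time. We stop as soon as the remaining set $U_t$ has size $u_t\le\beta u_0$. Put $d_t(v)=|N(v)\cap U_t|$ and
\[
\theta=\gamma k^{-3/5},\qquad\Phi_t=\frac1n\sum_{v\in V}e^{\theta d_t(v)},\qquad\psi_t=\log\Phi_t\ge0.
\]
We maintain the inequality
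\begin{equation}\label{e:potential}
\psi_t\le\theta(1-7\eps)\frac{su_0}r\Big(\frac{u_t}{u_0}\Big)^{1-14\gamma},
\end{equation}
which holds for $t=0$. Throughout the process $u_t\ge\beta u_0/2\ge2\tau n$. So~\eqref{e:potential} implies that, for every $v$,
\[
d_t(v)\le\frac{\psi_t+\log n}\theta\le(1-7\eps)\Big(\frac2\beta\Big)^{14\gamma}\frac{su_t}r+\frac{k^{0.85}}\gamma\le(1-5\eps)\frac{su_t}r.
\]
Thus $U_t$ is $5$-good. In particular, the final set $U_t$ is the required set $L$.

It remains to carry out one step. Apply Lemma~\ref{l:weights} to $U_t$ with the weights $w(u)=\frac1n\sum_{v\in N(u)}e^{\theta d_t(v)}$, and put $U_{t+1}=U_t\setminus I$. By the convexity of $z\log z$,
\[
\theta w(U_t)=\frac1n\sum_{v\in V}\theta d_t(v)e^{\theta d_t(v)}\ge\Phi_t\psi_t.
\]
We have $\theta|N(v)\cap I|\le\gamma$ for all $v$, and $e^{-z}\le1-(1-\gamma)z$ for $0\le z\le\gamma$. Hence
\[
\Phi_{t+1}\le\Phi_t-(1-\gamma)\theta w(I)\le\Phi_t\Big(1-(1-13\gamma)\frac r{u_t}\psi_t\Big).
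\]
Taking logarithms and using $r/u_t\le\gamma$, we obtain
\[
\psi_{t+1}\le\Big(1-(1-13\gamma)\frac r{u_t}\Big)\psi_t\le\Big(\frac{u_{t+1}}{u_t}\Big)^{1-14\gamma}\psi_t.
\]
This gives~\eqref{e:potential} for $t+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cover}]
Let $h$ be the largest integer with $\eps^h\ge\tau^{1/2}$. Assign the vertices of $U$ independently to parts $V_0,\dots,V_h$, with probabilities proportional to $1,\eps,\dots,\eps^h$. By Chernoff's bound, we can fix an outcome in which every $V_i$ is $8$-good and has $1\pm\gamma$ times its expected size. In particular
\[
|V_i|\ge\tau^{2/3}n,\qquad|V_{i-1}|\le2|V_i|/\eps,\qquad|V_h|\le2\eps^hn.
\]

Put $L_{-1}=\varnothing$. For $i=0,\dots,h$, apply Lemma~\ref{l:nibble} to $U_i=V_i\cup L_{i-1}$, and call the leftover $L_i$. To see that this is possible, suppose that $|U_{i-1}|\le2|V_{i-1}|$. Then $\beta|U_{i-1}|\le\eps|V_i|$. So $|L_{i-1}|\le\eps|V_i|$, and every vertex has at most $\eps s|V_i|/r$ neighbours in $L_{i-1}$. Thus $U_i$ is $7$-good and $|U_i|\le2|V_i|$.

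Finally, $\beta|U_h|\le\eps^{h+1}n<\tau^{1/2}n$. So $L=L_h$ satisfies $|L|\le\tau^{1/2}n$ and $\Delta(F[L])\le\tau^{1/2}sk$.
\end{proof}

\end{document}
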